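\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Singular points on threefolds and surfaces of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct complex projective hypersurfaces with many singular points. For every $d$ we find a threefold of degree $d$ in $\PP^4$ whose only singularities are $\frac5{12}d^4-O(d^3)$ nodes. The best leading coefficient previously known was $\frac7{18}$, and Varchenko's upper bound is $\frac{11}{24}$. We also raise the leading coefficient in the lower bound for the number of $A_j$-singularities on surfaces in $\PP^3$, for every $j\ge3$. For large $j$ it goes up from about $\frac1{2j}$ to about $\frac9{16j}$, against Miyaoka's upper bound of about $\frac2{3j}$. The exact asymptotic constants are not determined.
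\end{abstract}

\section{Introduction}

A hypersurface of given degree can carry only a limited number of isolated singularities, and it is one of the old problems of projective geometry to find this number. In this note we consider it for large degree, over the complex numbers. A \emph{node} is an ordinary double point, and an \emph{$A_j$-singularity} of a surface is a point with local equation $xy=z^{j+1}$.

Let $\nu(d)$ be the largest number of nodes on a hypersurface of degree $d$ in $\PP^4$ having no other singularities. Let $\mu_j(d)$ be the largest number of $A_j$-singularities on a surface of degree $d$ in $\PP^3$ having no other singularities.

\begin{problem}\label{problem}
Determine the behavior of $\nu(d)/d^4$ and of $\mu_j(d)/d^3$ as $d\to\infty$.
\end{problem}

For threefolds, the values $\nu(3)=10$ and $\nu(4)=45$ are attained by the Segre cubic and the Burkhardt quartic, and $130\le\nu(5)\le135$, see \cite{vS}. Varchenko's spectral bound \cite{Var} gives in general
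\begin{equation}\label{eq:varchenko}
   \nu(d)\le\tfrac{11}{24}\,d^4+O(d^3).
\end{equation}
In the other direction, Hirzebruch \cite{Hir} obtained a quintic with $126$ nodes from an equation $F(x,y)=F(z,w)$. Chmutov \cite{Chm} found polynomials $F$ of degree $d$ whose critical points are distributed over three critical values in the asymptotic proportions $\frac12,\frac13,\frac16$. Inserted into Hirzebruch's equation they give
\begin{equation}\label{eq:old-threefold}
   \nu(d)\ge\left(\tfrac14+\tfrac19+\tfrac1{36}\right)d^4-O(d^3)=\tfrac7{18}\,d^4-O(d^3).
\end{equation}
We know of no better asymptotic lower bound in the literature.

For surfaces and $j\ge2$ one has
\begin{equation}\label{eq:old-surface}
   \frac{3j+2}{6j(j+1)}\,d^3-O(d^2)\ \le\ \mu_j(d)\ \le\ \frac{2(j+1)}{3j(j+2)}\,d(d-1)^2
   \qquad(d\ge4).
\end{equation}
The upper bound is Miyaoka's orbifold inequality \cite{Miy}. The lower bound is due to Labs \cite{Lab}, who used equations $F(x,y)+h(z)=0$ with Chmutov's $F$ and a polynomial $h$ provided by the theory of dessins d'enfants. These examples have been refined in particular degrees, most recently by Escudero \cite{Esc}, but to our knowledge the leading coefficient has not changed.

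All of these equations have separated variables, which raises the following questions.

\begin{itemize}
\item[(1)] Can the coefficient $\frac7{18}$ in \eqref{eq:old-threefold} be improved?
\item[(2)] Can the lower bound in \eqref{eq:old-surface} be improved? In particular, can a surface with only $A_j$-singularities have total Milnor number asymptotically larger than $\frac12d^3$?
\end{itemize}

We answer both affirmatively, the second for $j\ge3$. This narrows the gaps in Problem~\ref{problem}, but it does not close them.

In Section~\ref{sec:norm} we view $\PP^n$ as the space of divisors $t_1+\dots+t_n$ on $\PP^1$ and study the hypersurfaces
$$
   f(t_1)\cdots f(t_n)=\lambda,
$$
where $f$ is a rational function of degree $d$. Their equations say that two products of linear forms are equal, a classical source of singular points. Their remaining singularities come from the critical points of $f$, of which there are twice as many as for a polynomial.

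In Section~\ref{sec:threefolds} we address the first question. Taking for $f$ a map of Latt\`es type, we prove (see Theorem~\ref{thm:threefold}) that
$$
   \nu(d)\ \ge\ \binom d2^2+\frac14\binom{2d-2}4\ =\ \frac5{12}\,d^4-O(d^3).
$$
This is $\frac{10}{11}$ of the upper bound \eqref{eq:varchenko}. We also show that no other choice of $f$ gives a larger leading coefficient.

Finally, in Section~\ref{sec:surfaces} we turn to the second question and prove (see Theorem~\ref{thm:surface}) that
$$
   \mu_3(d)\ge\frac5{32}\,d^3-O(d^2)
   \qquad\text{and}\qquad
   \mu_j(d)\ge\frac{9j+11}{16(j+1)^2}\,d^3-O(d^2)\quad\text{for }j\ge4.
$$
Here and below, implied constants may depend on $j$.

\section{Norm hypersurfaces}\label{sec:norm}

Let $f$ be a rational function of degree $d\ge2$ on $\PP^1$. Choose an affine coordinate $t$ such that $\infty$ is neither a zero nor a pole of $f$, and write
$$
   f(t)=c\prod_{i=1}^d\frac{t-a_i}{t-b_i},
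$$
where the zeros $a_i$ and the poles $b_i$ are repeated according to their orders.

We regard $\PP^n$ as the projective space of polynomials $g(t)$ of degree at most $n$, or equivalently of effective divisors $D$ of degree $n$ on $\PP^1$. For a fixed point $p$, the value $g(p)$ is a linear form in $g$. For $\lambda\in\CC^*$ we define the \emph{norm hypersurface} $X_n(f,\lambda)\subset\PP^n$ by the equation
\begin{equation}\label{eq:norm}
   c^n\prod_{i=1}^d g(a_i)=\lambda\prod_{i=1}^d g(b_i).
\end{equation}
The two sides have no common factor, so $X_n(f,\lambda)$ is a hypersurface of degree $d$. If $D=t_1+\dots+t_n$ is the divisor of $g$ and contains no zero or pole of $f$, then
$$
   \Phi(D):=f(t_1)\cdots f(t_n)=c^n\prod_{i=1}^d\frac{g(a_i)}{g(b_i)},
$$
and \eqref{eq:norm} reads $\Phi(D)=\lambda$. In particular, the hypersurface does not depend on the coordinate $t$.

We first look at the points where the two sides of \eqref{eq:norm} vanish.

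\begin{lemma}\label{lem:base}
Let $D\in X_n(f,\lambda)$ be a divisor containing a zero or a pole of $f$. Suppose that its support contains exactly $r$ zeros, of orders $e_1,\dots,e_r$, and exactly $s$ poles, of orders $e'_1,\dots,e'_s$. Then $r,s\ge1$ and $r+s\le n$. In suitable local coordinates on $\PP^n$ centered at $D$, the hypersurface has the equation
$$
   x_1^{e_1}\cdots x_r^{e_r}=u\,y_1^{e'_1}\cdots y_s^{e'_s},
$$
where $u$ is a unit. If $e'_1=1$, one can take $u=1$.
\end{lemma}

\begin{proof}
If one side of \eqref{eq:norm} vanishes at $D$, then so does the other, hence $r,s\ge1$. The support of $D$ has at most $n$ points, hence $r+s\le n$.

Let $p_1,\dots,p_r$ be the zeros and $q_1,\dots,q_s$ the poles in question, and choose a point $p_0\in\CC$ outside $D$. Evaluations at $n+1$ or fewer distinct points are linearly independent forms on the polynomials of degree at most $n$. Therefore the functions $x_i=g(p_i)/g(p_0)$ and $y_k=g(q_k)/g(p_0)$ are part of a system of local coordinates at $D$. All the other factors in \eqref{eq:norm} are nonzero at $D$, which gives the equation. If $e'_1=1$, we may replace the coordinate $y_1$ by $uy_1$.
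\end{proof}

To describe the remaining points, let $e(t)$ denote the local degree of $f$ at $t$, and let
$$
   R=\sum_{f(t)\ne0,\infty}\bigl(e(t)-1\bigr)\,t
$$
be the divisor of zeros of the form $df/f$.

\begin{lemma}\label{lem:critical}
Let $D\in X_n(f,\lambda)$ be a divisor containing no zero and no pole of $f$. Then $X_n(f,\lambda)$ is singular at $D$ if and only if $D\le R$. If $D=t_1+\dots+t_n$ is reduced, then in suitable local coordinates the hypersurface has the equation
$$
   z_1^{e(t_1)}+\dots+z_n^{e(t_n)}=0.
$$
\end{lemma}

\begin{proof}
Choose the coordinate $t$ so that, in addition, $\infty\notin D$. Then $D$ is the divisor of a monic polynomial $g$ of degree $n$, and the tangent vectors to $\PP^n$ at $D$ are the polynomials $h$ of degree less than $n$. The derivative of $\log\Phi$ in the direction $h$ is
$$
   \sum_{i=1}^d\frac{h(a_i)}{g(a_i)}-\sum_{i=1}^d\frac{h(b_i)}{g(b_i)}
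   =-\sum_{p\in D}\Res_p\left(\frac hg\,\frac{df}f\right).
$$
The equality is the residue theorem; the form in parentheses is regular at $\infty$. As $h$ varies, the principal parts of $h/g$ run through all principal parts with poles bounded by $D$. So the right-hand side vanishes for all $h$ exactly when $df/f$ vanishes along $D$, that is, when $D\le R$. Since $\Phi=\lambda$ is a local equation of the hypersurface, the first claim follows.

If $D$ is reduced, the $n$ roots $\tau_1,\dots,\tau_n$ of a nearby polynomial are local coordinates on $\PP^n$, with $\tau_k$ close to $t_k$. The equation becomes $\sum_k\log\bigl(f(\tau_k)/f(t_k)\bigr)=0$. Its $k$-th term depends only on $\tau_k$ and vanishes to order $e(t_k)$ at $t_k$, so it is the $e(t_k)$-th power of a local coordinate.
\end{proof}

\section{Nodes on threefolds}\label{sec:threefolds}

In $\PP^4$, a function with simple zeros and simple poles already produces $\binom d2^2$ nodes. All of its $2d-2$ critical points then remain available for producing more.

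\begin{proposition}\label{prop:threefold}
Suppose that all zeros and poles of $f$ are simple, and that $e(t)\le2$ for all $t$. Let $N(\lambda)$ be the number of sets $\{t_1,t_2,t_3,t_4\}$ of four distinct critical points of $f$ with $f(t_1)f(t_2)f(t_3)f(t_4)=\lambda$. Then $X_4(f,\lambda)$ has exactly
$$
   \binom d2^2+N(\lambda)
$$
singular points, and all of them are nodes.
\end{proposition}

\begin{proof}
At the points considered in Lemma~\ref{lem:base}, the local equation is $x_1\cdots x_r=y_1\cdots y_s$ with $r+s\le4$. If $r=1$ or $s=1$, it has a nonzero linear term and the point is smooth. Otherwise $r=s=2$, and $x_1x_2=y_1y_2$ is a node. In this case $D$ is the sum of two distinct zeros and two distinct poles of $f$, and there are $\binom d2^2$ such divisors.

The divisor $R$ is reduced, and its points are the critical points of $f$. By Lemma~\ref{lem:critical}, the other singular points are therefore the $N(\lambda)$ sums of four distinct critical points with $\Phi(D)=\lambda$. At each of them the local equation is $z_1^2+z_2^2+z_3^2+z_4^2=0$.
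\end{proof}

To make $N(\lambda)$ large, we want the critical values of $f$ to lie in a small subgroup of $\CC^*$. The following standard construction, which goes back to Latt\`es (see \cite{Mil}), achieves this with the group $U=\{1,i,-1,-i\}$.

\begin{lemma}\label{lem:lattes}
For every $d\ge2$ there is a rational function $f_d$ of degree $d$ with $2d-2$ distinct critical points, all of local degree $2$, whose critical values lie in $U$. If $d$ is odd, then each element of $U$ is the image of exactly $(d-1)/2$ critical points.
\end{lemma}

\begin{proof}
Let $\pi:E\to\PP^1$ be the double cover branched over $U$, and take a ramification point as the origin of the elliptic curve $E$. Then $\pi$ is the quotient by $\pm1$, and it maps the $2$-torsion subgroup $E[2]$ bijectively to $U$. A sublattice of index $d$ in the period lattice of $E$ defines an isogeny $\alpha:E'\to E$ of degree $d$. Let $\pi':E'\to\PP^1$ be the quotient by $\pm1$. Since $\alpha$ commutes with $-1$, there is a map $f_d$ of degree $d$ with $f_d\circ\pi'=\pi\circ\alpha$.

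As $\alpha$ is unramified, the local degree of $f_d$ at $\pi'(x)$ is $2$ if $\alpha(x)\in E[2]$ and $x\notin E'[2]$, and it is $1$ otherwise. There are $4d-4$ such points $x$, and $\pi'$ identifies them in pairs. If $d$ is odd, then $\alpha$ maps $E'[2]$ bijectively to $E[2]$, so exactly $d-1$ of these points lie over each point of $E[2]$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:threefold}
For every $d\ge2$ there is a hypersurface of degree $d$ in $\PP^4$ whose only singularities are nodes, and whose number of nodes is at least
$$
   \binom d2^2+\frac14\binom{2d-2}4.
$$
If $d$ is odd, there is one with exactly
$$
   \binom d2^2+\frac14\left(\binom{2d-2}4+\binom d2\right)
$$
nodes.
\end{theorem}

\begin{proof}
The values $0$ and $\infty$ are not critical values of $f_d$, so Proposition~\ref{prop:threefold} applies to it. Every product of critical values lies in $U$, whence
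$$
   \sum_{\lambda\in U}N(\lambda)=\binom{2d-2}4.
$$
At least one of the four terms is as large as their average. This proves the first assertion.

Now let $d=2e+1$. By the orthogonality of the characters of $U$, we have
$$
   N(-1)=\frac14\sum_{k=0}^3(-1)^kc_k,
$$
where $c_k$ is the coefficient of $z^4$ in $\prod_{v\in U}(1+v^kz)^e$. For $k=0,1,2,3$ this product equals
$$
   (1+z)^{4e},\qquad(1-z^4)^e,\qquad(1-z^2)^{2e},\qquad(1-z^4)^e,
$$
respectively. Hence
$$
   4N(-1)=\binom{4e}4+\binom{2e}2+2e=\binom{2d-2}4+\binom d2,
$$
and $X_4(f_d,-1)$ has the stated number of nodes.
\end{proof}

Together with \eqref{eq:varchenko} this gives the following.

\begin{corollary}
We have
$$
   \frac{10}{24}\le\liminf_{d\to\infty}\frac{\nu(d)}{d^4}\le\limsup_{d\to\infty}\frac{\nu(d)}{d^4}\le\frac{11}{24}.
$$
\end{corollary}

\begin{example}
For $d=3$ the theorem gives a cubic with $9+1=10$ nodes, which is the Segre cubic. For $d=5$ it gives $120$ nodes, fewer than van Straten's $130$. In degrees $7$, $8$ and $9$ we obtain
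$$
   \nu(7)\ge570,\qquad\nu(8)\ge1035,\qquad\nu(9)\ge1760,
$$
whereas the threefolds behind \eqref{eq:old-threefold} have $566$, $1029$ and $1720$ nodes.
\end{example}

A further gain in the leading coefficient would require a different kind of equation.

\begin{proposition}\label{prop:optimal}
A norm hypersurface of degree $d$ in $\PP^4$ with isolated singularities has at most $\frac5{12}d^4+O(d^3)$ nodes.
\end{proposition}

\begin{proof}
Suppose that $f$ has a multiple zero $a$. Since $d\ge2$, it also has either a multiple pole $b$ or two distinct poles $b,b'$. Both sides of \eqref{eq:norm} then vanish to order at least two along the plane $\{D\ge a+b\}$, or along the line $\{D\ge a+b+b'\}$. This is excluded, so all zeros of $f$ are simple, and by symmetry so are all poles. As in Proposition~\ref{prop:threefold}, the points of Lemma~\ref{lem:base} contribute $\binom d2^2$ nodes.

The other singular points are divisors $D\le R$, where $\deg R=2d-2$. Only $O(d^3)$ of these divisors are non-reduced. For an ordered quadruple of critical points with $\Phi(D)=\lambda$, the first three points determine the value of $f$ at the fourth, and a fiber of $f$ contains at most $d/2$ critical points. So the number of reduced $D$ is at most $\frac1{24}(2d-2)^3\cdot\frac d2\le\frac16d^4$.
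\end{proof}

\section{Surfaces with many $A_j$-singularities}\label{sec:surfaces}

Throughout this section we put $m=j+1$. We say that a rational function $f$ is \emph{of type $(n_0,n_1,n_2)$} if it has the following properties.

\begin{itemize}
\item[(a)] All poles of $f$ are simple.
\item[(b)] Exactly $n_0$ zeros of $f$ have order $m$, and the other zeros are simple.
\item[(c)] The fiber over $2$ contains exactly $n_1$ critical points, all of local degree $2$.
\item[(d)] The fiber over $\frac14$ contains exactly $n_2$ critical points, all of local degree $m$.
\item[(e)] The only way to write $1$ as a product of three nonzero critical values of $f$, repetitions allowed, is $2\cdot2\cdot\frac14$.
\end{itemize}

\begin{proposition}\label{prop:surface}
If $f$ has degree $d$ and is of type $(n_0,n_1,n_2)$, then the surface $X_3(f,1)$ has exactly
$$
   n_0\binom d2+n_2\binom{n_1}2
$$
singular points, and all of them are of type $A_j$.
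\end{proposition}

\begin{proof}
At the points considered in Lemma~\ref{lem:base} we have $r+s\le3$, and all $e'_k$ equal $1$ by (a). If $s=1$, the point is smooth. If $s=2$, then $r=1$ and the local equation is $x_1^{e_1}=y_1y_2$. This is a smooth point for $e_1=1$ and an $A_j$-singularity for $e_1=m$. The singular case occurs when $D$ is the sum of a zero of order $m$ and two distinct poles, that is, at $n_0\binom d2$ points.

By Lemma~\ref{lem:critical} and (e), the other singular points are the divisors $D=t_1+t_2+t_3\le R$ with $f(t_1)=f(t_2)=2$ and $f(t_3)=\frac14$. The critical points over $2$ occur in $R$ with coefficient one, so $t_1\ne t_2$. Hence there are $n_2\binom{n_1}2$ such divisors. They are reduced, and the local equation at each of them is $z_1^2+z_2^2+z_3^m=0$.
\end{proof}

It remains to find functions for which the $n_i$ are large. As in \cite{Lab}, we rely on Riemann's existence theorem, which we use in the following form (see \cite[Chapter~III.4]{Mir}). Suppose that the permutations $\sigma_1,\dots,\sigma_l\in S_d$ have product $1$ and generate a transitive group. Then, for any $l$ distinct points of $\PP^1$, there is a connected cover of degree $d$ that is unramified elsewhere and has the $\sigma_i$ as its local monodromies at these points.

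\begin{lemma}\label{lem:split}
Let $F$ be a rational function of degree $d_0$, and let $w_0,w_1,w_2\in\PP^1$ be distinct. Suppose that the fiber of $F$ over $w_0$ contains $n_0$ points of local degree at least $m$, the fiber over $w_1$ contains $n_1$ points of local degree at least $2$, and the fiber over $w_2$ contains $n_2$ points of local degree at least $m$. Then for every $d\ge d_0$ there is a rational function of degree $d$ and type $(n_0,n_1,n_2)$.
\end{lemma}

\begin{proof}
Consider a system of local monodromies of $F$ with product $1$. For $1\le e\le\ell$, a cycle of length $\ell$ is the product of a cycle of length $e$ and $\ell-e$ transpositions, all supported in the given cycle. Apply this with $e=m$, $2$, $m$ to the cycles belonging to the $n_0$, $n_1$, $n_2$ given points, and with $e=1$ to all other cycles.

We obtain a factorization of $1$ into transpositions and three permutations $\tau_0,\tau_1,\tau_2$. These three consist of $n_0$ disjoint $m$-cycles, $n_1$ disjoint transpositions and $n_2$ disjoint $m$-cycles, respectively. The factors still generate a transitive group, and their total ramification is still $2d_0-2$. For each $k$ with $d_0<k\le d$, append two copies of the transposition $(1\,k)$. The resulting factorization is transitive in $S_d$ and has total ramification $2d-2$.

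Now place $\tau_0,\tau_1,\tau_2$ at the points $0,2,\frac14$, and place the remaining transpositions at algebraically independent complex numbers. By the Riemann--Hurwitz formula the corresponding cover has genus zero, so it is a rational function. Properties (a) to (d) hold by construction. A product of three nonzero critical values involving a transcendental one is not $1$, and $2^a(\frac14)^{3-a}=1$ forces $a=2$. This gives (e).
\end{proof}

\begin{lemma}\label{lem:block}
For every $m\ge3$ there is a rational function of degree $2m^2$ that has
\begin{itemize}
\item[(i)] $2m$ poles of order $m$,
\item[(ii)] $m^2$ zeros of order $2$, and
\item[(iii)] at least $m+2$ points over the value $1$ whose local degree is at least $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r=\lceil m/2\rceil$. We first choose a polynomial $H$ of degree $m$ such that $H-1$ vanishes to order exactly $r$ at $x=0$, together with an auxiliary point $x_2\in\CC$.

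If $m$ is even, let $H=(1-x^r)^2$. It has $r$ double zeros. Let $x_2$ be any point with $H(x_2)\ne0,1$.

If $m$ is odd, let $S$ be the Taylor polynomial of degree $r-1$ of $(1-x)^{-1/2}$ at $0$, and let $H=(1-x)S^2$. Then $H=1+O(x^r)$. The derivative $H'$ has degree $2r-2$ and is divisible by the coprime polynomials $x^{r-1}$ and $S$, so it is a constant multiple of $x^{r-1}S$. It follows that $H-1$ has order exactly $r$ at $0$. It also follows that $S$ has simple roots, because at a root of $S$ of order $k$ the derivative $H'$ vanishes to order at least $2k-1$. Finally $S(1)\ne0$, since $S$ has positive coefficients. Thus $H$ has $r-1$ double zeros and one simple zero, namely $x_2:=1$.

In both cases $r<m$, so there is a point $x_1\ne0$ with $H(x_1)=1$. Let $G:\PP^1\to\PP^1$ be the quotient by a dihedral group of order $2m$. It has three branch values, with ramification indices $2$, $2$ and $m$, and we normalize them to be $0$, $x_2$ and $x_1$, in this order. We claim that $H\circ G$ has the required properties.

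As $G$ is unramified over $\infty$, property (i) holds. Each double zero of $H$ gives $2m$ double zeros of $H\circ G$, and for odd $m$ the simple zero $x_2$ gives $m$ more. The total is $m^2$ in both cases, which is (ii). For (iii), the fiber $G^{-1}(0)$ consists of $m$ points at which $H\circ G$ has local degree $2r\ge m$, and $G^{-1}(x_1)$ consists of two points at which it has local degree at least $m$.
\end{proof}

\begin{theorem}\label{thm:surface}
As $d\to\infty$, we have
$$
   \mu_3(d)\ge\frac5{32}\,d^3-O(d^2),
$$
and for every $j\ge4$ we have
$$
   \mu_j(d)\ge\frac{9j+11}{16(j+1)^2}\,d^3-O(d^2).
$$
\end{theorem}

\begin{proof}
Let first $j=3$, so that $m=4$, and put $k=\lfloor d/4\rfloor$. With $f_k$ as in Lemma~\ref{lem:lattes}, the fourth power $F=(f_k)^4$ has degree $4k$. It has $k$ zeros of order $4$, it has $k$ poles of order $4$, and it takes the value $1$ at the $2k-2$ critical points of $f_k$. Lemma~\ref{lem:split}, applied with $(w_0,w_1,w_2)=(0,1,\infty)$, gives a function of degree $d$ and type $(k,2k-2,k)$. By Proposition~\ref{prop:surface},
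$$
   \mu_3(d)\ge k\binom d2+k\binom{2k-2}2=\left(\frac18+\frac1{32}\right)d^3-O(d^2).
$$

Now let $j\ge4$ and $k=\lfloor d/2m^2\rfloor$. Precompose the function of Lemma~\ref{lem:block} with a map of degree $k$ that is unramified over the points listed there. Lemma~\ref{lem:split}, applied to the composition with $(w_0,w_1,w_2)=(\infty,0,1)$, gives a function of degree $d$ and type $\bigl(2mk,\ m^2k,\ (m+2)k\bigr)$. Hence
$$
   \mu_j(d)\ge2mk\binom d2+(m+2)k\binom{m^2k}2
   =\left(\frac1{2m}+\frac{m+2}{16m^2}\right)d^3-O(d^2).
$$
The coefficient equals $(9m+2)/(16m^2)$, which is the one claimed.
\end{proof}

\begin{remark}
The theorem improves \eqref{eq:old-surface} for every $j\ge3$. For $j=3$ we have $\frac5{32}>\frac{11}{72}$. For $j\ge4$ the difference between the new and the old coefficient is
$$
   \frac{3m^2-13m-6}{48m^2(m-1)},
$$
which is positive for $m\ge5$. Some values of the leading coefficients are as follows.
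$$
\renewcommand\arraystretch{1.4}
\begin{array}{l|ccccc}
   j & 3 & 4 & 5 & 9 & j\to\infty\\ \hline
   \text{Labs} & 0.1528 & 0.1167 & 0.0944 & 0.0537 & \sim\frac1{2j}\\
   \text{Theorem~\ref{thm:surface}} & 0.1563 & 0.1175 & 0.0972 & 0.0575 & \sim\frac9{16j}\\
   \text{Miyaoka's upper bound} & 0.1778 & 0.1389 & 0.1143 & 0.0673 & \sim\frac2{3j}
\end{array}
$$
For cusps, that is for $j=2$, we do not improve on Labs's coefficient $\frac29$.
\end{remark}

An $A_j$-singularity has Milnor number $j$, and $j(9j+11)>8(j+1)^2$ for $j\ge7$. This answers the last part of question (2).

\begin{corollary}\label{cor:milnor}
For every $j\ge7$ there is an $\varepsilon>0$ such that, for all large $d$, some surface of degree $d$ in $\PP^3$ has only $A_j$-singularities and total Milnor number at least $(\frac12+\varepsilon)d^3$. For large $j$ one can take $\varepsilon$ arbitrarily close to $\frac1{16}$.
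\end{corollary}

\begin{remark}
Corollary~\ref{cor:milnor} cannot be obtained by refining the earlier constructions. There the $A_j$-singularities of $F(x,y)+h(z)=0$ arise from a node of a level curve of $F$ together with a point at which $h$ has local degree $j+1$. A level curve has at most $\binom d2$ nodes, and $h$ has at most $(d-1)/j$ such points. The total Milnor number of these singularities is therefore less than $\frac12d^3$.
\end{remark}

We end with the part of Problem~\ref{problem} that seems closest to an answer. By Proposition~\ref{prop:optimal}, norm hypersurfaces cannot decide it.

\begin{question}
Is there a sequence of nodal hypersurfaces in $\PP^4$, of degrees $d\to\infty$, with at least $cd^4$ nodes for some constant $c>\frac5{12}$?
\end{question}

\end{document}
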